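# THE LOGARITHMIC LAW FOR THE NUMBER OF SPECIES IN THE TILMAN–MAY–NOWAK MODEL

Claude

*Autonomous unpublished manuscript*

Species with random traits are introduced one at a time into Tilman's competition model, which reaches equilibrium between arrivals. We prove that the number of species present at time $t$ is asymptotic to $\kappa\log t$, as predicted by May and Nowak [*J. Theoret. Biol.* **170** (1994) 95–114]. The constant $\kappa$ is the same for all positive continuous trait densities. For uniform traits we also obtain a central limit theorem, a limiting point process and a geometric law for its ranked abundances. In contrast to the toy model of Durrett and Limic [*Stochastic Process. Appl.* **102** (2002) 301–309], the limit is not Poisson.

**1. Introduction.** In Tilman's [13] model of competition for patches, a superior species displaces an inferior one from any patch it reaches, and inferior species compensate by dying more slowly or colonizing faster. Any number of species can coexist if their traits are suitably spaced. This leaves open how many do coexist when the traits are supplied by chance.

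May and Nowak [9] posed this problem for mutants that arrive one after another. On the basis of simulations and heuristic arguments, they concluded that the number of species grows like $\log t$ and that the ranked abundances are roughly geometric. The geometry of the equilibria, including the "shadows" cast by species and the scale invariance of the model, was developed further in [4, 8]. A related logarithmic law for habitats with finitely many sites is reported in [2]. More recently, Miller et al. [10] showed that about half of a large random pool of species survives when the whole pool is introduced at once. For sequential arrivals they too observed logarithmic growth. We know of no earlier proof of this growth.

The existing limit theorems for sequential arrivals concern a toy model from [9], in which an arrival deletes each inferior species independently with probability $a$. Durrett and Limic [3] showed that it has a Poisson limit and about $(\log t)/a$ species. Jones and Serfozo [6] extended the Poisson limit to general arrival times, trait distributions and trait-dependent deletion probabilities, and asked how far such limits persist under other deletion rules.

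Here we prove the predictions of May and Nowak for the original model (Theorem 1 and Corollary 14) and establish its limiting point process (Theorem 2). The difficulty is that the extinction rate, which the toy model prescribes, is now determined by the community itself. An arrival in a tightly packed community disturbs the abundances only slightly, and it may eliminate no one. The main task is to show that tight packing cannot sustain itself. We do this by averaging over space–time rectangles of equal area and many shapes, a device suggested by the discrepancy bounds of Roth [11] and Schmidt [12].

Section 2 defines the process and states the main results. Section 3 shows that crowded communities lose species. From this we derive bounds on sojourn times in Section 4, and the limiting process in Section 5. Section 6 treats the numbers and abundances of species.

**2. The species competition process.** Tilman's equations for the fractions $p_i$ of patches held by species $i=1,2,\ldots$ are

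$$\dot p_i=\beta_ip_i\Big(1-\sum_{j\le i}p_j\Big)-v_ip_i-p_i\sum_{j<i}\beta_jp_j. \tag{1}$$

In the version of May and Nowak, $\beta_i=1$ and $1>v_1>v_2>\cdots$. We call $x_i=1-v_i$ the *trait* of species $i$, so that superior species lie to the left (the reverse of the orientation in [3, 6]). The system is triangular, and its positive solutions converge to $u_i=(x_i-2\sum_{j<i}u_j)^+$.

Accordingly, let $S\subset(0,\infty)$ have finitely many points in each interval $(0,x)$. For $z\in S$ and $x\ge0$, define recursively

$$u(z)=(z-\ell(z))^+,\qquad \ell(x)=2\sum_{z\in S,\,z<x}u(z),\qquad g(x)=x-\ell(x). \tag{2}$$

Then $u(z)$ is the *abundance* of $z$, and $g(x)$ is the growth rate of a rare species with trait $x$. We call $S$ a *community* if all its abundances are positive. Removing the points of abundance zero from any $S$ gives a community with the same function $\ell$.

Species arrive at the points $(x,t)$ of a Poisson process on $(0,\infty)^2$ with intensity $f(x)\,dx\,dt$, where

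$$0<\rho\le f(x)\le1. \tag{3}$$

The upper bound merely fixes the unit of time. Each arrival is added to the current community, and then all species of abundance zero are removed for good. Let $\xi_t$ be the community at time $t$, which we also view as a counting measure, and let $u_t,\ell_t,g_t$ be its functions (2). Species are unaffected by those to their right, so the process is consistently defined on all intervals $(0,x)$. Unless stated otherwise, $\xi_0$ is empty.

The model of [9] is the restriction to $(0,1]$, and its number of species is $N_t=\xi_t(0,1]$. Throughout, $c$ and $C$ are positive constants that depend only on $\rho$ and may change from line to line.

THEOREM 1. *There are constants $\kappa,\sigma\in(0,\infty)$, not depending on $f$, with the following properties.*

(a) *Under (3), $c\log t\le EN_t\le C\log t$ for $t\ge3$. If in addition $f(0+)$ exists, then*

$$N_t/\log t\to\kappa\qquad\text{in }L_p\text{ for every }p<\infty.$$

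(b) *If $f\equiv1$, then $EN_t=\kappa\log t+O(1)$ and*

$$\frac{N_t-\kappa\log t}{\sqrt{\log t}}\xrightarrow{d}\mathcal N(0,\sigma^2)\qquad\text{as }t\to\infty.$$

Our proof does not give numerical values for $\kappa$ and $\sigma$. The next result identifies $\kappa$ through the limiting community. Let $\hat\xi_t$ be the point process of pairs $(z,u_t(z))$, $z\in\xi_t$, on $(0,\infty)\times[0,\infty)$. Convergence in distribution refers to the vague topology, as in [7].

THEOREM 2. *If $f\equiv1$, then $\hat\xi_t$ converges in distribution to a point process $\hat\xi$ with positive abundances. Its process of traits $\xi$ is simple, is invariant in law under dilations, has mean measure $\kappa\,dx/x$, and is not Poisson. For any $f$ that satisfies (3) and has a limit at $0$,*

$$x^{-1}\hat\xi_t\xrightarrow{d}\hat\xi\qquad\text{as }x\to0\text{ and }xt\to\infty, \tag{4}$$

*where $x^{-1}$ multiplies both traits and abundances.*

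EXAMPLE 3. *Random colonization rates.* Suppose that in (1) all death rates equal $v$ and $v<\beta_1<\beta_2<\cdots$. At equilibrium put $P=1-\sum_{j<i}p_j$ and $Q=v+\sum_{j<i}\beta_jp_j$. Then $p_i=(P-Q/\beta_i)^+$, and a surviving species changes the threshold $L=Q/P$ to $\beta_i^2/L$, as in [8]. So the survivors are those given by (2) for the traits $\log(\beta_i/v)$. Hence Theorem 1(a) applies, with the same $\kappa$, to colonization rates with any positive continuous density on an interval $[v,v']$.

We will use the following consequences of (2).

(P1) *Hierarchy.* Both $\xi_t\cap(0,x)$ and $\ell_t(x)$ are determined by the initial species and the arrivals in $(0,x)$. A species with trait $x$ stays from its arrival until the first time that $g_t(x)\le0$.

(P2) *Tiling.* In a community, $\ell(z)=z-u(z)$ and $\ell(z+)=z+u(z)$ at each species $z$. Thus $\ell(x)\le2x$, and neighbors $z<z'$ satisfy

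$$z'-z=u(z)+u(z'),\qquad g(y)=u(z')-(z'-y),\quad z<y\le z'. \tag{5}$$

If $\ell(x)\ge x$, there is no species in $[x,\ell(x)]$. If $\ell(x)<x$, there is none in $[\ell(x),x)$.

(P3) *Openings.* We call $[b,b+h]$ an *opening* if $\ell(b+h)=b$. In that case $\ell=b$ on the whole interval. If some interval $(y,y+2h)\subset(0,x)$ contains no species, then $[0,x]$ contains an opening of length $h$. Indeed, let $b=\ell(y+2h)$. If $b\le y+h$, then $[b,b+h]$ is an opening. Otherwise the last species $z\le y$ has $u(z)>h$, and there is an opening starting at $\ell(z)$.

(P4) *Invariance.* Multiplying traits by $a$ and dividing times by $a$ gives the process with intensity $f(\cdot/a)$, which still satisfies (3). Also, suppose $\ell(b)=b$. As long as nothing arrives in $(0,b]$, the species to the right of $b$ evolve by the same rules, with $b$ as the origin.

**3. Extinctions in crowded communities.** Fix integers $q\ge200/\rho$ and $k\ge1$, and an interval $J\subset(0,1]$. All intervals in the following partitions are open on the left and closed on the right. For $j\ge0$, divide $J$ into *$j$-blocks* of length $r_j=|J|q^{-j}$, and divide the time axis into *$j$-periods* of length $\tau_j=q^{j-1}/|J|$. Put $K=\tau_k$.

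The species of a community cut any interval into *cells*. We call the community *crowded* if every cell of $J$ has length at most $r_k/(8q^2)$. Let $H(n)=1+\log(1+\log_2(n+1))$. The following is the key estimate.

PROPOSITION 4. *Suppose $\xi_0$ is any community with $n$ species in $J$, and let $Z=\max\{\xi_K(J)-n,\,-q^k\}$. Then*

$$\frac{EZ}{|J|K}\le-\frac{\rho}{32}+\frac{8q^5}{k}+\sqrt{\frac{qH(n+K)}{k}}+2P\{\xi_t\text{ is not crowded for some }t\le K\}.$$

The idea is as follows. A fixed fraction of the arrivals eliminate their right neighbor. This loss can be offset only by arrivals that survive and eliminate no one farther to the right. Such an arrival shifts every abundance to its right, and so it changes the set of traits whose growth rate stays positive over a period. But that set can only shrink as the period lengthens, so on most time scales it hardly changes at all.

To use this we need to know that an arrival typically has many species to its right. Put $\gamma=1/(8q^3)$. For a block $B=(z_0,z_{m+1}]$ in which the community $S$ has the species $z_1<\cdots<z_m$, define

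$$\Gamma(S,B)=\frac1{|B|}\sum_{i=1}^{m+1}\min\Big\{z_i-z_{i-1},\ \frac{\gamma|B|}{(m-i)^+}\Big\}\le1, \tag{6}$$

where division by zero gives $\infty$. Let $\overline\Gamma(S)$ be the result of averaging (6) over the $j$-blocks and then over $1\le j\le k$. We bound it by the standard method of entropy increments.

LEMMA 5. *If $S$ is crowded and has $n$ species in $J$, then $\overline\Gamma(S)\le3/q+\sqrt{qH(n)/k}$.*

PROOF. Let $L(y)$ be the length of the cell of $J$ containing $y$, and let $\phi(y)=\lfloor\log_2(|J|/L(y))\rfloor$. For $Y$ uniform on $J$, Jensen's inequality gives $E\phi(Y)\le\log_2(n+1)$. Among laws on $\{0,1,\ldots\}$ with mean $\mu$, the geometric law has the largest entropy, and that entropy is at most $1+\log(1+\mu)$. So $\phi(Y)$ has entropy at most $H(n)$.

Let $\nu_B$ be the law of $\phi(Y)$ given $Y\in B$. When we pass from $j$-blocks to $(j+1)$-blocks, the conditional entropy of $\phi(Y)$ decreases by the average of the relative entropies $\mathrm{KL}(\nu_{B'}\Vert\nu_B)$, where $B'$ is one of the $q$ sub-blocks of the $j$-block $B$. These decrements sum to at most $H(n)$. Let $B^*$ be the rightmost sub-block of $B$. By the inequalities of Pinsker and Jensen, the total variation distance $\|\nu_{B^*}-\nu_B\|$ has average at most $\sqrt{qH(n)/k}$. It therefore suffices to prove

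$$\Gamma(S,B)\le3/q+\|\nu_{B^*}-\nu_B\|. \tag{7}$$

Write $r=|B|$, and let $A$ be the set of integers $v$ with $\nu_{B^*}[v,\infty)\le1/q$. This is a half-line, so $\nu_{B^*}(A)\le1/q$. Hence the cells of $B$ contained in $B^*\cup\{\phi\in A\}$ contribute at most $2/q+\|\nu_{B^*}-\nu_B\|$ to (6).

Any other cell, say the $i$th, contains a point $y\notin B^*$ with $\phi(y)\notin A$. The points $y'\in B^*$ with $\phi(y')\ge\phi(y)$ then have measure greater than $r/q^2$, and each of them has $L(y')<2L(y)$. They lie in cells with index at least $i$, so

$$m+2-i\ge\frac{r}{2q^2L(y)}\ge4.$$

Thus $m-i\ge r/(4q^2L(y))$, and the $i$th summand in (6) is at most $L(y)/(2q)$. The cells of $J$ that meet $B$ have total length at most $2r$. So these remaining cells contribute at most $1/q$, which proves (7). □

PROOF OF PROPOSITION 4. For a period $I$, define

$$G(I)=\{y\in J:\ g_t(y)>0\text{ for all }t\in I\}.$$

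Let $\chi_t$ be the indicator that $\xi_t$ is not crowded. For each $1\le j\le k$, the set $J\times(0,K]$ is tiled by $q^k$ rectangles $R=B\times I$, where $B$ is a $j$-block and $I=(s,s+\tau_j]$ is a $j$-period. Each has area $a=1/q$. Fix one of them, write $r=|B|$, and let $I_1,\ldots,I_q$ be the successive $(j-1)$-periods in $I$. Define

$$\begin{aligned}
\Delta&=\max\{\xi_{s+\tau_j}(B)-\xi_s(B),\,-1\},\\
W&=r^{-1}\,\big|(G(I_1)\,\triangle\,G(I_q))\cap B\big|,\\
V&=r\int_I[\Gamma(\xi_t,B)+\chi_t]\,dt.
\end{aligned}$$

These are functions of the arrival process $\omega$. Let $\omega_0$ be $\omega$ with its points in $R$ removed, and let $\omega_{yt}$ be $\omega_0$ with the point $(y,t)$ added. For any such function $F$, write

$$F^\sharp=F(\omega_0)+\int_RF(\omega_{yt})f(y)\,dy\,dt.$$

CLAIM. *With probability one,*

$$\Delta^\sharp\le-\rho a/8+2a/q+\gamma^{-1}W^\sharp+V(\omega_0). \tag{8}$$

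PROOF. If some species in $B$ dies during $I$ under $\omega_0$, then $\Delta^\sharp\le-1+a\le-\rho a/8$, and (8) holds. So assume that under $\omega_0$ the block keeps the same species $z_1<\cdots<z_m$ throughout. Then $\Delta(\omega_0)=0$. In the rest of the proof of the claim, $\xi_t$, $\chi_t$ and the abundances $u_l(t)$ of the $z_l$ refer to $\omega_0$.

Consider an added arrival $(y,t)\in R$, with $y$ in the interior of the $i$th cell of $B$. Call it *free* if, under $\omega_{yt}$, it and all of $z_{i+1},\ldots,z_m$ are present at the end of $I$. Call it *close* if $2\le i\le m$ and $z_i-y\le u_i(t)/2$. By (5), a close arrival has abundance at least $z_i-y$, so it eliminates $z_i$ at once. Consequently,

$$\Delta(\omega_{yt})\le\mathbf 1(\text{free})-\mathbf 1(\text{close}). \tag{9}$$

When $\chi_t=0$, the close traits at time $t$ have measure $\sum_{i=2}^mu_i(t)/2\ge(z_m-z_2)/4\ge r/8$, again by (5). Hence

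$$\int_R\mathbf 1(\text{close})f(y)\,dy\,dt\ge\rho a/8-r\int_I\chi_t\,dt. \tag{10}$$

Next, consider a free arrival with $i<m$ and $t\notin I_1\cup I_q$. Put $d=z_i-y$ and $w=\min\{u_i(t'):t'\in I,\ t'\ge t\}$. The abundance of the new species at time $t'$ is $u_i(t')-d$, so $0<d<w$. By (2), the arrival lowers $\ell_{t'}(z_{i+1})$ by

$$D(t')=\begin{cases}2(u_i(t')-d),&\text{if }z_i\text{ is present at time }t'\text{ under }\omega_{yt},\\ 2d,&\text{otherwise.}\end{cases}$$

In both cases $D(t')\ge D_0\equiv2\min\{d,w-d\}$. Since $z_{i+1},\ldots,z_m$ survive, (5) shows that their abundances become $u_l(t')+(-1)^{l-i-1}D(t')$. The direction of each change does not depend on $t'$.

For $i<l\le m$, under either $\omega_0$ or $\omega_{yt}$, the set $G(I_q)\cap(z_{l-1},z_l]$ is an interval ending at $z_l$. Its length is the minimum abundance of $z_l$ over $I_q$, capped at $z_l-z_{l-1}$. The cap can matter only for $l=i+1$ under $\omega_{yt}$, and there it exceeds $u_{i+1}(t')$ by $u_i(t')\ge w\ge D_0$. So the arrival changes each of these $m-i$ lengths by at least $D_0$. It does not change $G(I_1)$. The triangle inequality for symmetric differences now gives

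$$2(m-i)\min\{d,w-d\}\le r\,[W(\omega_0)+W(\omega_{yt})].$$

For fixed $t$ and $i$, the left side is less than $\gamma r$ only for a set of $d\in(0,w)$ of measure at most $\gamma r/(m-i)$. These exceptional traits, together with the cells of index $i\ge m$, have measure at most $r\Gamma(\xi_t,B)$. Every other free arrival at time $t$ has $W(\omega_0)+W(\omega_{yt})\ge\gamma$. Since $B\times(I_1\cup I_q)$ has area $2a/q$, and $a\le1$,

$$\int_R\mathbf 1(\text{free})f(y)\,dy\,dt\le2a/q+\gamma^{-1}W^\sharp+r\int_I\Gamma(\xi_t,B)\,dt.$$

Together with (9) and (10), this proves the claim. □

The number $M$ of arrivals in $R$ is Poisson with a mean $\mu\le a$, and $E[F;M\le1]=e^{-\mu}EF^\sharp$. Also $E[\Delta;M\ge2]\le E[M;M\ge2]\le a^2$. Since $1/2\le e^{-\mu}\le1$ and $W,V\ge0$, the claim yields

$$\frac{E\Delta}{a}\le-\frac\rho{16}+\frac3q+8q^4EW+\frac1{|I|}\int_IE[\Gamma(\xi_t,B)+\chi_t]\,dt. \tag{11}$$

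We now average (11) over the rectangles of level $j$ and then over $1\le j\le k$. At each level the sum of the $\Delta$'s is at least $Z$, and $aq^k=|J|K$. So the average of the left side is at least $EZ/(|J|K)$.

To bound the average of $W$, let $\pi_j\in[0,1]$ be the average of $|G(I)|/|J|$ over the $j$-periods in $(0,K]$. Because $G(I)=\bigcap_lG(I_l)$,

$$|G(I_1)\,\triangle\,G(I_q)|\le\sum_{l=1}^q\big(|G(I_l)|-|G(I)|\big).$$

Hence $W$ has average at most $q(\pi_{j-1}-\pi_j)$ at level $j$. These bounds telescope, and the overall average is at most $q/k$.

Finally, the last term of (11) averages to $K^{-1}\int_0^KE[\overline\Gamma(\xi_t)+\chi_t]\,dt$. The function $\sqrt H$ is concave and increasing, and $E\xi_t(J)\le n+K$. So by Lemma 5 the integrand is at most $3/q+\sqrt{qH(n+K)/k}+2E\chi_t$. The proposition follows since $6/q\le\rho/32$. □

**4. Sojourn times of species.** Put $\eta=\rho/240$ and $\delta=\eta/100$. We say that $x$ is *swept* at time $t$ if $\ell_t(x)\ge(1+\delta)x$. By (P2), the interval $[x,(1+\delta)x]$ is then empty.

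THEOREM 6. *Under (3), for all $x,s,T>0$,*

$$P\{x\text{ is not swept at any time in }[s,s+T]\}\le Ce^{-\sqrt{xT}}.$$

In particular, a species with trait $x$ stays longer than $T$ with probability at most $Ce^{-\sqrt{xT}}$, whenever it arrives. Thus its sojourn time is at most of order $1/x$, which is the order built into the toy model.

The proof uses two lemmas. The first shows that a small opening can grow into a sweep.

LEMMA 7. *Suppose $0<h\le1/2$, $0\le b\le1-15\delta$ and $b+h\le1$. There is an event of probability at least $e^{-C\log^2h}$, determined by the arrivals in $(0,1)\times(0,1]$, on which the following holds. For every initial community with the opening $[b,b+h]$, the point $1$ is swept at time $1$, and $\xi_1\cap(b,1)$ is the same for all such communities.*

PROOF. We prescribe the arrivals in $(0,1)$. Start with $b_0=b$ and $h_0=h$. Given an opening $[b_j,b_j+h_j]\subset[0,1]$, let three species arrive in turn at $b_j+v_ih_j$, where

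$$v_1\in(0.95,1),\qquad v_2\in(0.5,0.55),\qquad v_3\in(0.28,0.3).$$

The first eliminates all species in $[b_j+h_j,b_j+1.9h_j]$. The second eliminates the first, and the third eliminates the second. This leaves an opening of length $h_{j+1}=1.3h_j$ starting at $b_{j+1}=b_j+2v_3h_j\le b_j+0.6h_j$.

Stop at the first $m$ with $b_m+h_m>1$. Then $1-b_m\ge0.4h_{m-1}$ and $b_m-b\le2.6h_{m-1}$, so $1-b\le7.5(1-b_m)$. A final arrival in the top quarter of $(b_m,1)$ gives

$$\ell(1)\ge1+(1-b_m)/2\ge1+\delta.$$

The species now in $(b,1)$ are this final arrival and the third arrival of each round.

At most $M=\lceil C\log(1/h)\rceil$ arrivals are needed, and each has a target interval of length at least $h/50$. Divide $(0,1]$ into $M$ equal time slots. Require one prescribed arrival per slot until the construction ends, and no other arrivals in $(0,1)$. This has probability at least $e^{-1}(\rho h/(50M))^M\ge e^{-C\log^2h}$. □

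Now let $\theta=1-16\delta$ and $J=(\theta,(1+\delta)\theta]$, so that $J\subset(0,1-15\delta]$.

LEMMA 8. *If $T\ge C$ and $\xi_0$ is any community with $\xi_0(J)\le2\eta|J|T$, then the probability that $1$ is not swept in $[0,T]$ is at most $\exp(-T^{2/3})$.*

PROOF. We use Section 3 with $q=\lceil200/\rho\rceil$ and $k=\lceil(\log T)^{1/3}\rceil$. Then $K\to\infty$, $K=T^{o(1)}$ and $H(T+K)/k\to0$ as $T\to\infty$. Put $\lambda=T^{-1/4}$. We first show that for large $T$, and every initial community with $\xi_0(J)\le T$,

$$E\big[e^{\lambda(\xi_{K+1}(J)-\xi_0(J))};\ 1\text{ is not swept in }[0,K+1]\big]\le e^{-4\eta\lambda|J|(K+1)}. \tag{12}$$

Let $A$ be the number of arrivals in $J\times(0,K+1]$.

Suppose that with probability at least $\rho/200$ the community fails to be crowded at some time $t\le K$. At the first such time, (P3) gives an opening of length $h=r_k/(16q^2)$ in $[0,1-15\delta]$. By Lemma 7 and the strong Markov property, $1$ is swept in $[0,K+1]$ with probability at least $p=(\rho/200)e^{-C\log^2h}=T^{-o(1)}$. The left side of (12) is then at most $Ee^{\lambda A}-p\le1-p/2$. This implies (12), since $\lambda K=o(p)$.

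In the opposite case, Proposition 4 gives $EZ\le-\rho|J|K/50$ for large $T$. Let $Z'$ be $Z$ plus the number of arrivals in $J\times(K,K+1]$. Then $\xi_{K+1}(J)-\xi_0(J)\le Z'$ and $-q^k\le Z'\le A$. Using $e^x\le1+x+x^2e^{x^+}$, we get

$$Ee^{\lambda Z'}\le1-\lambda|J|(\rho K/50-1)+\lambda^2T^{o(1)}.$$

This also implies (12), because $4\eta=\rho/60$.

Now apply (12) over $\lfloor T/(K+1)\rfloor$ successive time intervals. Since counts are nonnegative, the probability that $1$ is not swept in $[0,T]$ while $\xi_t(J)\le T$ throughout is at most

$$\exp\{\lambda\xi_0(J)-4\eta\lambda|J|(T-K-1)\}\le\exp(-cT^{3/4}).$$

For $\xi_t(J)$ to exceed $T$, there must be at least $T/2$ arrivals in $J\times(0,T]$, which has probability at most $e^{-cT}$. □

PROOF OF THEOREM 6. For $s>0$, let $A(x,s,T)$ be the event in the theorem. For $s\le0$, let it be the empty event. We will show that

$$P\{A(x,s,T)\}\le P\{A(\theta x,\ s-\eta T,\ (1+\eta/2)T)\}+Ce^{-\sqrt{xT}}. \tag{13}$$

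By (P4) we may take $x=1$, and we may assume that $s>0$ and $T$ is large.

Let $\zeta$ be the first time, from $(s-\eta T)^+$ onward, at which $J$ is empty. Outside the event on the right of (13), we have $\zeta\le s+T-\eta T/2$. Indeed, either $\theta$ is swept by then, or $s\le\eta T$ and $\zeta=0$.

If $\zeta\le s$, then $\xi_s(J)$ is at most the number of arrivals in $J\times(s-\eta T,s]$. This exceeds $2\eta|J|T$ with probability at most $e^{-cT}$, and otherwise Lemma 8 applies at time $s$. If $s<\zeta\le s+T-\eta T/2$, then Lemma 8 applies at time $\zeta$, with $\eta T/2$ in place of $T$. This proves (13).

Each iteration of (13) multiplies $xT$ by $\theta(1+\eta/2)>1$ and lowers $s$ by at least $\eta T$. After finitely many steps the event on the right is empty. For $xT\ge1$ the error terms sum to at most $Ce^{-\sqrt{xT}}$, and for $xT<1$ there is nothing to prove. □

COROLLARY 9. *Let $J_x=(x,(1+\delta)x]$. Under (3), for all $x,t,n,\varepsilon>0$,*

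$$P\{\xi_t(J_x)>n\}\le Ce^{-\sqrt n}, \tag{14}$$

$$E\xi_t(dx)\le\min\{t,C/x\}\,dx, \tag{15}$$

$$E\,\#\{z\in\xi_t\cap J_x:\ u_t(z)<\varepsilon x\}\le C\varepsilon, \tag{16}$$

$$E\xi_t(x,3x]\ge c\qquad\text{if }xt\ge1. \tag{17}$$

PROOF. Let $D$ be the time elapsed at $t$ since $x$ was last swept, with $D=t$ if it never was. By Theorem 6, $P\{xD>n\}\le Ce^{-\sqrt n}$. Every species in $\xi_t\cap J_x$ arrived during $[t-D,t]$, and by (P1), $D$ is independent of the arrivals in $J_x$. So for $B\subset J_x$, the count $\xi_t(B)$ is at most a variable that, given $D$, is Poisson with mean at most $D|B|$. This gives (14) and (15).

Adding an arrival with trait $z\in J_x$ changes neither $D$ nor $g_t(z)$. By the Mecke formula for Poisson processes, the left side of (16) is therefore at most

$$E\big[D\,|\{z\in J_x:0<g_t(z)<\varepsilon x\}|\big]\le E[D\,\varepsilon x\,(\xi_t(J_x)+1)]\le C\varepsilon.$$

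Here we used that $g_t$ has slope $1$ on each cell.

Finally, with probability at least $(\rho/3)(1-e^{-3\rho xt})$, the last arrival in $(0,3x]$ by time $t$ has a trait $y>2x$. Then either $[x,y)$ contains a species, or $\ell_t(y)=\ell_t(x)\le2x$ and $y$ itself is present. This proves (17). □

REMARK 10. Suppose two processes have the same arrivals and agree on $(0,x)$. Once $x$ is swept, they agree on $(0,(1+\delta)x]$ forever after. Every community agrees with the empty one near $0$. So by Theorem 6, the process started from any community eventually coincides on $(0,1]$ with the one started empty, w.p.1.

**5. Limiting distribution of the process.** We prove convergence by coupling two processes so that one becomes a slight translate of the other. In this section $f\equiv1$, except in the proof of (4).

LEMMA 11. *For all small $h$, there is an event of probability at least $e^{-C\log^2h}$, determined by the arrivals up to time $1$, on which $\xi_1$ is the same for all initial communities with the opening $[0,h]$.*

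PROOF. The empty community is one of these. Apply Lemma 7 to the opening $[0,h^2]$ and multiply traits by $1/h$. With probability at least $e^{-C\log^2h}$, all the processes then agree on $(0,1/h)$ at time $h$.

Let $x_j=(1+\delta)^j/h$ for $j\ge0$. Starting at time $h$, take successive time intervals of lengths $x_j^{-1/2}$. For small $h$ they all end before time $1$. By Theorem 6, the process started empty sweeps each $x_j$ during the $j$th interval, except with probability $C\sum_j\exp(-x_j^{1/4})$. This is negligible compared with $e^{-C\log^2h}$. On the intersection of the two events, Remark 10 shows that the processes agree on $(0,\infty)$ at time $1$. □

Let $m$ be a large integer, and put

$$T=2^{m^2},\qquad h=(\log m)^{-4},\qquad x_i=2^{-im},\qquad t_i=T-1/x_i,\quad0\le i\le m.$$

Thus $0=t_m<\cdots<t_0<T$. We write $\varepsilon_m$ for any bound that is $O(m^{-r})$ for every $r$, uniformly in the time parameters.

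Call a path on $[0,T]$ *regular* if, for each $1\le i\le m$, it has an opening of length $hx_i$ in $[0,x_i]$ at time $t_i$. If this fails for some $i$, then by (P3) there are at least $\delta/(4h)-1$ species in $J_{x_i/2}$. Hence (14) gives

$$P\{(\xi_{s+t})_{0\le t\le T}\text{ is not regular}\}\le Cm\,e^{-c\log^2m}=\varepsilon_m,\qquad s\ge0. \tag{18}$$

Call two communities *matched* if there are $b,b'\le2^{-m}$ such that translation by $b'-b$ carries the species of the first beyond $b$ onto those of the second beyond $b'$, and preserves their abundances.

LEMMA 12. *Two processes with arbitrary random initial communities can be coupled so that*

$$P\{\text{both paths are regular, but they are not matched at time }T\}\le\varepsilon_m.$$

*In this coupling, the arrivals of each process are independent of the pair of initial communities.*

PROOF. We make trials during $(t_i,t_{i-1}]$ for $i=m,\ldots,1$, until one succeeds. If either process lacks the required opening at $t_i$, give them independent arrivals during this interval. Otherwise, let $b,b'\le x_i$ be the left endpoints of their leftmost such openings. Let the arrivals beyond $b'$ in the second process be the translates of those beyond $b$ in the first, and let the other arrivals be independent.

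The trial succeeds if two independent events occur. The first is that, during the trial, nothing arrives in $(0,b]$ in the first process or in $(0,b']$ in the second. This has probability at least $e^{-2}$. The second is the event of Lemma 11 for $h/2$, with traits multiplied by $2x_i$ and with origin $(b,t_i)$. It takes time $1/(2x_i)\le t_{i-1}-t_i$. By (P4), success leaves the communities matched, with $\ell(b)=b$ in the first and $\ell(b')=b'$ in the second.

Given the past and the two openings, a trial succeeds with probability at least $p=e^{-2}e^{-C\log^2(h/2)}=m^{-o(1)}$. So the probability that both paths are regular and no trial succeeds is at most $(1-p)^m=\varepsilon_m$.

After a success in trial $i$, keep the same coupling of arrivals until time $T$. The match persists unless something arrives to the left of $b$ or $b'$, which has probability at most $2x_i/x_{i-1}=2^{1-m}$. The translations are chosen at fixed times from the past alone, so each arrival process is Poisson and independent of the initial pair. □

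PROOF OF THEOREM 2. Let $\varphi\ge0$ be a Lipschitz function with compact support in $(0,\infty)\times[0,\infty)$. For $t,t'\ge T$, apply Lemma 12 to independent copies of $\xi_{t-T}$ and $\xi_{t'-T}$. For matched communities and large $m$, the two sums of $\varphi$ differ by $O(2^{-m})$ times the number of species of the second community in a fixed compact subset of $(0,\infty)$. By (15) and (18),

$$\big|Ee^{-\hat\xi_t\varphi}-Ee^{-\hat\xi_{t'}\varphi}\big|\le\varepsilon_m. \tag{19}$$

The family $\hat\xi_t$ is tight by (15), and such Laplace functionals determine the law of a point process. Hence $\hat\xi_t\xrightarrow{d}\hat\xi$ for some $\hat\xi$.

Since $u_t(z)\le z$, we also have $\xi_t\xrightarrow{d}\xi$. By (15), $\xi$ has no fixed atoms, so counts in compact intervals converge jointly in distribution. By (14), their moments converge too, and (14)–(17) carry over to the limit. By (P4), $a\xi_t\stackrel d=\xi_{t/a}$, so $\xi$ is invariant in law under dilations. Its mean measure is therefore $\kappa\,dx/x$ for some $\kappa$, and $0<\kappa<\infty$ by (15) and (17). This defines $\kappa$.

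The limiting abundances are positive by (16). By the Skorokhod representation, the identity $z'-z=u(z)+u(z')$ for successive points also passes to the limit, so $\xi$ is simple. The same identity shows that any three successive gaps of $\xi$ satisfy $d_2<d_1+d_3$. A Poisson process with mean measure $\kappa\,dx/x$ violates this with positive probability, so $\xi$ is not Poisson.

To prove (4), divide traits by $x$ and multiply times by $xf(0+)$. The new intensity $f(x\,\cdot)/f(0+)$ tends to $1$ uniformly on bounded sets. Fix $m$, and fix $L\ge1$ beyond the traits in the support of $\varphi$. Replace the arrivals of the last $T$ rescaled time units by a Poisson process of unit intensity. This can be done so that, with probability $1-o(1)$, nothing changes in $(0,L]$. Since (14) holds for $f$ at all times and scales, the modified path is regular with probability at least $1-\varepsilon_m-o(1)$. The argument for (19) then shows that the Laplace functionals of $x^{-1}\hat\xi_t$ and $\hat\xi$ at $\varphi$ differ by at most $\varepsilon_m+o(1)$. Letting $m\to\infty$ gives (4). □

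**6. Numbers and abundances of species.** Put $\Lambda=e^{1/(2\kappa)}$. For $f\equiv1$ and $i\in\mathbb Z$, define

$$Y_i(t)=\xi_t(\Lambda^i,\Lambda^{i+1}],\qquad Y_i=\xi(\Lambda^i,\Lambda^{i+1}].$$

The sequence $Y_i$ is stationary, has all moments, and has mean $1/2$. Let $S_n=\sum_{i=0}^{n-1}(Y_i-1/2)$.

LEMMA 13. (a) *For $t\ge2^{m^2}$, the laws of $(Y_i(t))_{i\ge0}$ and $(Y_i)_{i\ge0}$ are within $\varepsilon_m$ in total variation.*

(b) *The strong mixing coefficients $\alpha(n)$ of $(Y_i)$ are $O(n^{-r})$ for every $r$.*

(c) *For some $\sigma_0\in(0,\infty)$, $ES_n^2=\sigma_0^2n+O(1)$ and $S_n/\sqrt n\xrightarrow{d}\mathcal N(0,\sigma_0^2)$.*

PROOF. Use the coupling that gave (19). Matched communities have the same counts for all $i\ge0$, unless the first has a species within $2^{-m}$ of some $\Lambda^i$ with $i\ge0$. By (15), this has probability at most $C2^{-m}\sum_{i\ge0}\Lambda^{-i}$. So the two sequences of counts agree except with probability $\varepsilon_m$. Letting $t'\to\infty$ proves the bound in (a) for cylinder events, and hence for all events.

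For (b), choose the largest $m$ with $T=2^{m^2}\le\Lambda^{n/2}$, so that $m$ is of order $\sqrt n$. Take $t'=t$ in the coupling. The counts $Y_i(t)$, $i<-n$, equal $Y_i(t-T)$ unless there is an arrival in $(0,\Lambda^{-n}]\times(t-T,t]$, which has probability at most $\Lambda^{-n/2}$. Except with probability $\varepsilon_m$, the counts $Y_i(t)$, $i\ge0$, equal those of the second process, which are independent of $\xi_{t-T}$. Thus cylinder events $A$ and $B$ of these two groups of counts satisfy

$$|P(A\cap B)-P(A)P(B)|\le2\Lambda^{-n/2}+\varepsilon_m.$$

Letting $t\to\infty$ proves (b).

For (c), we use two facts about stationary sequences with finite fourth moments ([5], Theorems 17.2.2 and 18.5.3). First, $|\mathrm{Cov}(Y_0,Y_n)|=O(\alpha(n)^{1/2})$. Second, if $\sum_n\alpha(n)^{1/2}<\infty$ and $\sigma_0^2\equiv\sum_{n\in\mathbb Z}\mathrm{Cov}(Y_0,Y_n)$ is positive, then the stated normal limit holds. The first fact and (b) give $ES_n^2=\sigma_0^2n+O(1)$. It remains to show that $\sigma_0>0$, for which we adapt an argument from [1].

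Suppose $\sigma_0=0$. Then $S_n$ is bounded in $L_2$, so its Cesàro means have a weak limit point $\psi$. If $\Theta$ denotes the shift, then $S_n\circ\Theta=S_{n+1}-(Y_0-1/2)$, and hence $\psi-\psi\circ\Theta=Y_0-1/2$. Because $Y_0$ is an integer, $F=e^{2\pi i\psi}$ satisfies $F\circ\Theta=-F$. Then $E[\overline F\,(F\circ\Theta^n)]=(-1)^n$ does not converge, which contradicts (b). □

PROOF OF THEOREM 1. We begin with (b). Let $n=\lfloor2\kappa\log t\rfloor$, so that $\Lambda^n\le t<\Lambda^{n+1}$. By (P4), $N_t\stackrel d=\xi_1(0,t]$ and $Y_i(1)\stackrel d=Y_0(\Lambda^i)$. With (15), this gives

$$EN_t=\sum_{i=0}^{n-1}EY_0(\Lambda^i)+O(1).$$

By Lemma 13(a), (14) and the Cauchy–Schwarz inequality, $|EY_0(\Lambda^i)-1/2|\le C\varepsilon_m^{1/2}$ with $m$ of order $\sqrt i$. These errors are summable, so $EN_t=\kappa\log t+O(1)$.

Next fix $m$ and $T=2^{m^2}$. Then $N_t\stackrel d=\xi_T(0,t/T]$. By (15), this count differs from $\sum_{i=0}^{n-1}Y_i(T)$ by a variable that stays bounded in $L_1$ as $t\to\infty$. By Lemma 13(a), the law of that sum is within $\varepsilon_m$ of the law of $S_n+n/2$. Let $t\to\infty$ and then $m\to\infty$. Lemma 13(c) gives the central limit theorem with $\sigma^2=2\kappa\sigma_0^2$.

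The bounds on $EN_t$ in (a) follow from (15) and (17). Now suppose $f(0+)$ exists, and fix an integer $n\ge1$. Starting from $1$, mark off $\lfloor2\kappa(\log t)/n\rfloor$ adjacent intervals of the form $(x,\Lambda^nx]$ in $(1/t,1]$. By (15), the mean number of species in the rest of $(0,1]$ is bounded in $t$. By (4), (14) and Lemma 13(c),

$$E\big|\xi_t(x,\Lambda^nx]-n/2\big|\le E|S_n|+1\le C\sqrt n$$

whenever $x$ is small enough and $xt$ is large enough. The number of intervals that fail these two conditions is bounded in $t$, and each has a bounded mean count. Therefore

$$\limsup_{t\to\infty}E\,|N_t/\log t-\kappa|\le C/\sqrt n.$$

Since $n$ is arbitrary, this proves convergence in $L_1$. Finally, $\xi_t(0,1/t]$ is stochastically at most a Poisson variable with mean $1$. Together with (14) and Minkowski's inequality, this shows that $N_t/\log t$ is bounded in every $L_p$. The convergence therefore holds in every $L_p$. □

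We close with the second prediction of May and Nowak. It turns out that the constant $\kappa$ also fixes the ratio of the geometric law.

COROLLARY 14. *Let $U_1\ge U_2\ge\cdots$ be the ranked abundances of the species of $\hat\xi$ with traits in $(0,1]$. Then $U_n^{1/n}\to e^{-1/\kappa}$ w.p.1.*

PROOF. By Lemma 13(b) and the ergodic theorem, $\xi(x,1]\sim\kappa\log(1/x)$ w.p.1 as $x\to0$. Apply the limiting form of (16) with $x=(1+\delta)^{-j}$ and $\varepsilon=j^{-2}$. Since $u(z)\le z$, the Borel–Cantelli lemma shows that $\log u(z)/\log z\to1$ w.p.1 as $z\to0$ through $\xi$. Hence the number of $U_n$ that exceed $x$ is also asymptotic to $\kappa\log(1/x)$. This is equivalent to the assertion. □
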